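\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\End{\operatorname{End}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\one{\mathbf 1}
\newcommand\ve{\varepsilon}
\newcommand\be{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Spherical functions on the $n$-sphere]{SPHERICAL FUNCTIONS OF ANY $K$-TYPE ASSOCIATED TO THE $n$-DIMENSIONAL SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all irreducible spherical functions of the pair $(G,K)=(\Spin(n+1),\Spin(n))$, for every $n\ge3$ and every $K$-type. The formula is a finite sum of Gauss hypergeometric functions, and the number of terms is bounded independently of $n$. We first express the lowest spherical functions through the spectral projections of an explicit nearest neighbour matrix $Q$. This matrix is unchanged when $n$ is replaced by $n+2$ and the first entry of the highest weight of the $K$-type is repeated. From this we deduce a Rodrigues formula, and then the closed formula, which also holds on the real hyperbolic space. Finally, to each $K$-type we attach a one parameter family of matrix Gegenbauer polynomials. We compute their Pearson equation, norms and three-term recursion relation, exhibit commuting differential operators of order at most two that characterize them, and determine when the weight is reducible.
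\end{abstract}

\maketitle

\section{Introduction}

The zonal spherical functions of the sphere $S^n=\SO(n+1)/\SO(n)$ are Gegenbauer polynomials. Differentiation takes those of $S^n$ to those of $S^{n+2}$, and the classical Rodrigues formula follows from this fact. For a general $K$-type the spherical functions are matrix valued, and they lead to matrix orthogonal polynomials. This connection originates in the work of Koornwinder \cite{Ko} and of Gr\"unbaum, Pacharoni and Tirao \cite{GPT}.

For $S^3$, Pacharoni, Tirao and Zurri\'an \cite{PTZ} determined the irreducible spherical functions of every $K$-type in terms of Gegenbauer, Hahn and Racah polynomials. Koelink, van Pruijssen and Rom\'an \cite{KPR1,KPR2} treated the same case by other means. Koelink, de los R\'{\i}os and Rom\'an \cite{KRR} then embedded the resulting matrix polynomials in a one parameter family with a Pearson equation and a Rodrigues formula. The treatment of $S^3$ depends on the splitting $\mathfrak{so}(4)\simeq\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, which has no analogue in higher dimension.

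For general $n$, Tirao and Zurri\'an \cite{TZ} solved the problem for the fundamental $K$-types, where the matrices have size at most three; see also \cite{PZ}. The extension to all $K$-types of $S^n$ is named as the next goal in both \cite{PTZ} and \cite{TZ}. Heckman and van Pruijssen \cite{HP} proved that every $K$-type gives a sequence of matrix orthogonal polynomials. Van Pruijssen and Rom\'an showed that the weight and the differential operator are determined by the matrix $\Psi$ of the lowest spherical functions \cite{PR1}, and proposed a method to deform them \cite{PR2}. That method requires $\Psi$ and a case by case verification. They carried it out for $S^3$ and for some examples of size two.

It is also known that matrix coefficients of the orthogonal groups can be computed by iterated procedures. We mention Wolf's integral recursion on $n$ \cite{Wo}, the formulas in Gelfand--Tsetlin bases in \cite{VK}, the weight shifting operators of Costa and Hansen \cite{CH}, and Neretin's theorem that $K$-finite matrix coefficients are obtained from hypergeometric functions by finitely many operations \cite{Ne}. Our aim is a single formula, valid for all $n$ and all $K$-types, with no recursion on either.

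The results are organized as follows. In Section \ref{sec:Delta} we introduce an explicit matrix $Q$ attached to the $K$-type. In Section \ref{sec:Psi} we prove that $\Psi=\cos^\ell(\theta/2)\,(i\tan(\theta/2))^Q$, where $\ell$ is twice the first entry of the highest weight. In Section \ref{sec:hyp} we show that, after dividing by $\Psi$, differentiation takes the spherical functions of type $(\mu_1,\mu_2,\dots)$ on $S^n$ to those of type $(\mu_1,\mu_1,\mu_2,\dots)$ on $S^{n+2}$.

The main result is Theorem \ref{main}, which gives every irreducible spherical function, with its normalization. It extends the main theorem of \cite{PTZ} from $n=3$ to all $n\ge 3$, and it includes the spin representations. Its coefficients are products of explicit diagonal matrices and explicit polynomials in $Q$. Theorem \ref{hyperbolic} is the corresponding result for the hyperbolic space.

In Section \ref{sec:OP} we study the matrix orthogonal polynomials. We extend to all $n$ the Pearson equation, norms, recursion relation, differential operators and reducibility result found in \cite{KRR} for $n=3$. In particular, the deformation sought in \cite{PR2} exists for every $K$-type of every sphere $S^n$, $n\ge3$.

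\section{Preliminaries}

\subsection{The groups $G$ and $K$}
Let $n\ge3$, $G=\Spin(n+1)$, $K=\Spin(n)$ and $M=\Spin(n-1)$. Let $\be_1,\dots,\be_{n+1}$ be the canonical basis of $\RR^{n+1}$. For $j<k$ let $X_{jk}\in\mathfrak g=\mathfrak{so}(n+1)$ send $\be_k$ to $\be_j$, $\be_j$ to $-\be_k$, and the other basis vectors to $0$. We put
$$X_j=X_{jn},\qquad Y_j=X_{j,n+1}\quad(1\le j\le n-1),\qquad Y=X_{n,n+1}.$$
Then $G=K\exp(\RR Y)K$, and $M$ commutes with $\exp(\RR Y)$.

\subsection{Irreducible representations of $G$, $K$ and $M$}\label{reps}
We fix an irreducible unitary representation $(\pi,V)$ of $K$ with highest weight $\mu=(\mu_1,\dots,\mu_{\lfloor n/2\rfloor})$. The pair $(\SO(n+1),\SO(n))$ corresponds to $\mu_1\in\ZZ$. We write
$$r=\lfloor\tfrac{n-1}2\rfloor,\qquad \ell=2\mu_1,\qquad \nu_0=\tfrac{n+\ell-1}2 .$$

By the classical branching rule (see \cite{VK}), $V=\bigoplus_{\sigma\in\Sigma}V_\sigma$ as an $M$-module. Here $\Sigma$ is the set of highest weights $\sigma\in(\mu_1+\ZZ)^r$ such that
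\begin{align*}
&\mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\mu_r\ge|\sigma_r| &&\text{if } n=2r+1,\\
&\mu_1\ge\sigma_1\ge\mu_2\ge\dots\ge\mu_r\ge\sigma_r\ge|\mu_{r+1}| &&\text{if } n=2r+2.
\end{align*}
By the same rule, the irreducible representations of $G$ that contain $\pi$ have highest weights $\lambda=(\mu_1+w,\tau)$ with $w\in\NN_0$ and $\tau\in\Sigma$, and they contain it once. We take the first coordinate of $\lambda$ along $-iY$, and the others along the Cartan subalgebra of $M$.

We shall use the shifted coordinates
$$m_k=\mu_k+\tfrac n2-k,\qquad s_j=s_j(\sigma)=\sigma_j+\tfrac{n-1}2-j .$$
They interlace strictly, $m_1=\nu_0-\frac12$ and $|s_j|\le\nu_0-1$.

The Casimir element $-\sum_{j<k\le d}X_{jk}^2$ of $\Spin(d)$ acts on the representation of highest weight $\xi$ by $c_d(\xi)=\sum_j\xi_j(\xi_j+d-2j)$. We abbreviate $c=c_{n-1}$ and $h(k)=k(k+n-1)$. Thus $c_{n+1}(\lambda)=h(\mu_1+w)+c(\tau)$.

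Let $\ve_j$ be the $j$-th coordinate vector. Recall that $\CC^d\otimes V_\xi$ is multiplicity free. Its highest weights are the dominant weights among the $\xi\pm\ve_j$, together with $\xi$ itself when $d$ is odd and the last entry of $\xi$ is positive. For $\sigma,\tau\in\Sigma$ we write $\sigma\sim\tau$ if $V_\sigma\subset\CC^{n-1}\otimes V_\tau$, and we put
$$y_{\sigma\tau}=\tfrac12\big(c(\tau)-c(\sigma)\big).$$
Then $y_{\sigma\tau}=\frac12\pm s_j(\sigma)$ for $\tau=\sigma\pm\ve_j$. In particular $m_1+y_{\sigma\tau}>0$ whenever $\sigma\sim\tau$.

Our matrices will be indexed by $\Sigma$. We denote by $e_\sigma$ the canonical basis of $\CC^\Sigma$, and we put $\one=\sum_\sigma e_\sigma$ and $C=\diag(c(\sigma))$. Let $\bar\sigma=(\sigma_1,\dots,\sigma_{r-1},-\sigma_r)$ if $n$ is odd and $\bar\sigma=\sigma$ if $n$ is even, and let $Je_\sigma=e_{\bar\sigma}$.

\subsection{Spherical functions}
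Let $(U,V_\lambda)$ be the representation of $G$ with highest weight $\lambda=(\mu_1+w,\tau)$, and let $p:V_\lambda\to V$ be the orthogonal projection. The functions
$$\Phi_{w,\tau}(g)=p\,U(g)|_V,\qquad w\in\NN_0,\ \tau\in\Sigma,$$
are, up to equivalence, all the irreducible spherical functions of type $\pi$; see \cite{T}. By the Peter--Weyl theorem they form a basis of the space of representative functions $\Phi:G\to\End(V)$ such that
\begin{equation}\label{equiv}
\Phi(k_1gk_2)=\pi(k_1)\Phi(g)\pi(k_2),\qquad k_1,k_2\in K .
\end{equation}

For such a function, $\Phi(\exp\theta Y)$ acts on each $V_\sigma$ by a scalar. These scalars form a vector $F(\theta)\in\CC^\Sigma$, which determines $\Phi$. Let $\mathcal F$ be the space of all these functions $F$, and let $F_{w,\tau}$ correspond to $\Phi_{w,\tau}$. Clearly $F_{w,\tau}(0)=\one$. The space $\mathcal F$ is stable under multiplication by $\cos\theta$, because $g\mapsto\langle g\be_{n+1},\be_{n+1}\rangle$ is a $K$-biinvariant representative function.

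Let $k_0\in K$ lie over $\diag(1,\dots,1,-1,-1)\in\SO(n)$. Then $\operatorname{Ad}(k_0)$ sends $Y$ to $-Y$ and $X_j$ to $\pm X_j$, and $\pi(k_0)V_\sigma=V_{\bar\sigma}$. Hence
\begin{equation}\label{parity}
F(-\theta)=JF(\theta),\qquad F\in\mathcal F .
\end{equation}

In the variable $u=\cos\theta$, $0\le\theta\le\pi$, Schur's orthogonality relations read
\begin{equation}\label{schur}
\frac{\int_{-1}^1 F_{w,\tau}^*\diag(\dim\sigma)F_{w',\tau'}\,(1-u^2)^{n/2-1}du}{\int_{-1}^1(1-u^2)^{n/2-1}du}=\delta_{ww'}\delta_{\tau\tau'}\frac{(\dim\mu)^2}{\dim\lambda}.
\end{equation}

\begin{lem}\label{fourier}
Let $\lambda_1=\mu_1+w$. The function $F_{w,\tau}$ is a linear combination of the exponentials $e^{ik\theta}$ with $k\in\mu_1+\ZZ$ and $|k|\le\lambda_1$. The coefficient of $e^{i\lambda_1\theta}$ is a positive multiple of $e_\tau$. The $\sigma$-entry of the coefficient of $e^{i(\lambda_1-1)\theta}$ vanishes unless $\sigma\sim\tau$.
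\end{lem}

\begin{proof}
Let $V_\lambda^k$ be the eigenspace of $Y$ with eigenvalue $ik$. It is zero unless $k\in\mu_1+\ZZ$ and $|k|\le\lambda_1$. The $\sigma$-entry of the coefficient of $e^{ik\theta}$ is the squared norm of the component in $V_\lambda^k$ of a unit vector of $V_\sigma\subset V$.

Let $\mathfrak n^\pm$ be the eigenspaces of $\operatorname{ad}Y$ with eigenvalues $\pm i$. Both are isomorphic to $\CC^{n-1}$ as $M$-modules. By highest weight theory $V_\lambda^{\lambda_1}\simeq V_\tau$, and $V_\lambda^{\lambda_1-1}=\mathfrak n^-V_\lambda^{\lambda_1}$ is a quotient of $\CC^{n-1}\otimes V_\tau$. This gives the vanishing statements. Finally $\mathfrak g_\CC=\mathfrak k_\CC\oplus\CC Y\oplus\mathfrak n^+$, so $V_\lambda^{\lambda_1}$ generates $V_\lambda$ as a $K$-module. Therefore it is not orthogonal to $V$.
\end{proof}

It follows that the $F_{w',\tau}$ with $w'\le w$ form a basis of the space $\mathcal F_w$ of those $F\in\mathcal F$ whose frequencies are at most $\mu_1+w$.

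\section{The differential operator $\Delta$ and the matrix $Q$}\label{sec:Delta}

Let $\Delta$ be the operator induced on $\mathcal F$ by $\sum_{j<k\le n+1}X_{jk}^2$, so that
\begin{equation}\label{eig}
\Delta F_{w,\tau}=-\big(h(\mu_1+w)+c(\tau)\big)F_{w,\tau}.
\end{equation}
Let $p_\sigma$ be the orthogonal projection of $V$ onto $V_\sigma$. We define a matrix $B$ by
$$B_{\sigma\tau}=\sum_{j=1}^{n-1}\|p_\tau\dot\pi(X_j)v\|^2,\qquad v\in V_\sigma,\ \|v\|=1 .$$
By Schur's lemma this does not depend on $v$. It vanishes unless $\sigma\sim\tau$. Moreover $\dim\sigma\,B_{\sigma\tau}=-\sum_j\tr\big(p_\sigma\dot\pi(X_j)p_\tau\dot\pi(X_j)\big)$ is symmetric in $\sigma$ and $\tau$.

The following expression is standard (see for instance \cite{TZ}). We include its short proof to fix the signs.

\begin{prop}\label{radial}
For $0<\theta<\pi$ we have
$$\Delta F=F''+(n-1)\cot\theta\,F'-CF+\frac2{\sin^2\theta}\big(\cos\theta\,B+C-c_n(\mu)\big)F .$$
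\end{prop}

\begin{proof}
Let $X_j'=\operatorname{Ad}(\exp(-\theta Y))X_j=\cos\theta\,X_j+\sin\theta\,Y_j$. Since $[X_j,X_j']=-\sin\theta\,Y$, we get
$$X_j^2+Y_j^2=\cot\theta\,Y+\frac{X_j'^2+X_j^2-2\cos\theta\,X_j'X_j}{\sin^2\theta}.$$
By \eqref{equiv}, $X_j'^aX_j^b\Phi=\dot\pi(X_j)^a\,\Phi\,\dot\pi(X_j)^b$ at the point $\exp\theta Y$. On $V_\sigma$ the operator $\sum_j\dot\pi(X_j)^2$ acts by $c(\sigma)-c_n(\mu)$, and $-\sum_j\dot\pi(X_j)\Phi\dot\pi(X_j)$ acts by $(BF)_\sigma$. The remaining terms are $Y^2$ and those in the Lie algebra of $M$, and they give $F''-CF$.
\end{proof}

\begin{definition}\label{defQ}
Let
$$q(y)=(y-m_1)\prod_{k=2}^{\lfloor n/2\rfloor}(y^2-m_k^2)\times\begin{cases}1/2&\text{if $n$ is odd,}\\ 1/(y(2y-1))&\text{if $n$ is even.}\end{cases}$$
The matrix $Q$ has the entries
\begin{equation}\label{Q}
Q_{\sigma,\sigma\pm\ve_j}=\frac{q(\frac12\pm s_j)}{\prod_{k\ne j}(s_j^2-s_k^2)},\qquad s=s(\sigma),\quad\sigma,\ \sigma\pm\ve_j\in\Sigma .
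\end{equation}
Its other off-diagonal entries are zero, and its diagonal is fixed by $Q\one=0$. We put $S=\ell-2Q$.

For $\nu>\nu_0-1$ let
$$\gamma_\nu(\sigma)=\prod_{j=1}^r\Gamma(\nu+s_j)\Gamma(\nu-s_j),\qquad T_\nu=\diag(\gamma_\nu(\sigma)).$$
Let $\omega\in\RR^\Sigma$ be the vector with $\sum_\sigma\omega_\sigma=1$ and $\omega_\sigma$ proportional to $\dim\sigma/\gamma_{\nu_0}(\sigma)$. Finally, let $\Omega=\diag(\omega_\sigma)$ and $t_\nu=\sum_\sigma\omega_\sigma\gamma_\nu(\sigma)$.
\end{definition}

The entries of $B$ are classical, since they are squares of reduced matrix elements. In the Appendix we derive them in the form that we need, using the characteristic identities of Bracken and Green \cite{BG} and Gould \cite{Go}.

\begin{prop}\label{B}
We have $S_{\sigma\tau}=2B_{\sigma\tau}/(m_1+y_{\sigma\tau})$ if $\sigma\sim\tau$, and $S_{\sigma\tau}=0$ otherwise.
\end{prop}

\begin{cor}\label{rev}
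The entries \eqref{Q} are strictly negative, and $\Omega Q$ is symmetric. In particular $\omega^tQ=0$, and $\omega$ is determined by $Q$.
\end{cor}

\begin{proof}
Let $\tau=\sigma\pm\ve_j$ and $y=\frac12\pm s_j$. Then $\pm y$ is the midpoint of $s_j(\sigma)$ and $s_j(\tau)$, so $|y|\ne|m_k|$ for all $k$ by the strict interlacing. Thus $Q_{\sigma\tau}\neq0$, and $Q_{\sigma\tau}\le0$ by Proposition \ref{B}. For $\tau=\sigma+\ve_j$ the same proposition gives
$$\frac{Q_{\sigma\tau}}{Q_{\tau\sigma}}=\frac{\dim\tau}{\dim\sigma}\cdot\frac{\nu_0-1-s_j}{\nu_0+s_j}=\frac{\omega_\tau}{\omega_\sigma}.$$
The last assertions follow because $Q\one=0$ and $\Sigma$ is a box, hence connected by the steps $\pm\ve_j$.
\end{proof}

\section{The function $\Psi$}\label{sec:Psi}

For $0\le a\le\ell$ we define
\begin{equation}\label{Ea}
\varphi_a(\theta)=\cos^{\ell-a}(\theta/2)\,\big(i\sin(\theta/2)\big)^a,\qquad E_a=\prod_{\substack{0\le b\le\ell\\ b\ne a}}\frac{Q-b}{a-b},
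\end{equation}
and we put
$$\Psi(\theta)=\sum_{a=0}^\ell\varphi_a(\theta)E_a .$$

The first step in the next proof is the commutator argument by which van Pruijssen and Rom\'an obtain a first order equation for the lowest spherical functions \cite[Theorem 3.1]{PR1}. The additional point here is the determination of its coefficient.

\begin{thm}\label{Psi}
The matrix $Q$ is diagonalizable with eigenvalues in $\{0,1,\dots,\ell\}$, and the $E_a$ are its spectral projections (some of which may be zero). Moreover
$$F_{0,\tau}=\omega_\tau^{-1}\Psi e_\tau,\qquad E_0=\one\,\omega^t,\qquad J=\sum_a(-1)^aE_a .$$
\end{thm}

\begin{proof}
By Lemma \ref{fourier}, suitable multiples of the $F_{0,\tau}$ are the columns of a matrix
$$\widehat\Psi=2^{-\ell}e^{i\mu_1\theta}\big(I+\widehat S\,e^{-i\theta}+\cdots\big),$$
where $\widehat S_{\sigma\tau}=0$ unless $\sigma\sim\tau$.

From Proposition \ref{radial} we get $\Delta(\cos\theta\,F)-\cos\theta\,\Delta F=-2\sin\theta\,F'-n\cos\theta\,F$. Hence the operator $\delta=\sin\theta\,\frac d{d\theta}+\mu_1(1-\cos\theta)$ preserves $\mathcal F$. Since
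$$\delta e^{ik\theta}=\tfrac{k-\mu_1}2e^{i(k+1)\theta}+\mu_1e^{ik\theta}-\tfrac{k+\mu_1}2e^{i(k-1)\theta},$$
it also preserves $\mathcal F_0$. Thus $\delta\widehat\Psi=\widehat\Psi\widehat Q$ for a constant matrix $\widehat Q$. The coefficient of $e^{i\mu_1\theta}$ shows that $\widehat Q=\mu_1-\frac12\widehat S$.

To find $\widehat S$, we expand the identity $\Delta\widehat\Psi=-\widehat\Psi(h(\mu_1)+C)$ in powers of $\zeta=e^{-i\theta}$. We have
$$\cot\theta=i+O(\zeta^2),\qquad \frac1{\sin^2\theta}=O(\zeta^2),\qquad\frac{2\cos\theta}{\sin^2\theta}=-4\zeta+O(\zeta^3).$$
The coefficient of $e^{i(\mu_1-1)\theta}$ gives
$$h(\mu_1-1)\widehat S+C\widehat S+4B=\widehat S\,(h(\mu_1)+C).$$
As $h(\mu_1)-h(\mu_1-1)=2m_1$, this says that $(m_1+y_{\sigma\tau})\widehat S_{\sigma\tau}=2B_{\sigma\tau}$. Proposition \ref{B} now yields $\widehat S=S$, and so $\widehat Q=Q$.

The $\varphi_a$ form a basis of the span of the $e^{ik\theta}$ with $k\in\mu_1+\ZZ$, $|k|\le\mu_1$, and each of them has leading term $2^{-\ell}e^{i\mu_1\theta}$. Therefore $\widehat\Psi=\sum_a\varphi_a\widehat E_a$ with $\sum_a\widehat E_a=I$. A direct computation gives $\delta\varphi_a=a\varphi_a$, whence $\widehat E_aQ=a\widehat E_a$. Consequently $f(Q)=\sum_af(a)\widehat E_a$ for every polynomial $f$. This proves the first assertion, and shows that $\widehat E_a=E_a$ and $\widehat\Psi=\Psi$.

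The columns of $E_0=\Psi(0)$ are multiples of $\one$, and $\omega^tE_0=\omega^t$ by Corollary \ref{rev}. Thus $E_0=\one\,\omega^t$, and the condition $F_{0,\tau}(0)=\one$ gives the formula for $F_{0,\tau}$. Finally \eqref{parity} gives $JE_a=(-1)^aE_a$.
\end{proof}

We record three consequences. The matrix $\Psi(\theta)$ is invertible for $0<\theta<\pi$. If a matrix $R$ commutes with $J$, then $E_aRE_b=0$ for $a+b$ odd. Since $E_a$ is real, $E_a^t\Omega=\Omega E_a$ and $\overline{\varphi_a}=(-1)^a\varphi_a$, we have $\Psi^*\Omega=\Omega J\Psi$.

\section{Hypergeometrization}\label{sec:hyp}

\subsection{The weight and the hypergeometric operator}
From now on $\partial=d/du$. For $\nu>\nu_0-1$ let $\alpha=\nu-\frac{\ell+1}2$, so that $\alpha>-\frac12$. We define
\begin{align}
W_\nu(u)&=(1-u^2)^\alpha\,\Psi^*\,\Omega T_\nu\,\Psi,\qquad -1<u<1,\notag\\
D_\nu&=(1-u^2)\partial^2+\big(S-(2\nu+1)u\big)\partial-C .\label{D}
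\end{align}
The matrix $W_\nu(u)$ is positive definite. By the remarks above,
\begin{equation}\label{W}
\begin{split}
W_\nu(u)&=(1-u^2)^\alpha\,\Omega J\,\Psi T_\nu\Psi\\
&=(1-u^2)^\alpha\,\Omega J\sum_{j=0}^\ell\big(\tfrac{u+1}2\big)^{\ell-j}\big(\tfrac{u-1}2\big)^j\sum_{a+b=2j}E_aT_\nu E_b .
\end{split}
\end{equation}
Thus $W_\nu$ is $(1-u^2)^\alpha$ times a polynomial of degree $\ell$ with leading coefficient $2^{-\ell}\Omega JT_\nu$.

Let $P_w^\nu$, $w\ge0$, be the monic matrix orthogonal polynomials, defined by
$$\int_{-1}^1(P_w^\nu)^*W_\nu P_{w'}^\nu\,du=\delta_{ww'}N_w(\nu).$$
We put $\Lambda_w(\nu)=-w(w+2\nu)-C$. The first assertion of the next proposition is a case of the results of \cite{HP}.

\begin{prop}\label{group}
The function $F_{w,\tau}$ is a nonzero multiple of $\Psi P_w^{\nu_0}e_\tau$. Moreover $D_{\nu_0}P_w^{\nu_0}=P_w^{\nu_0}\Lambda_w(\nu_0)$.
\end{prop}

\begin{proof}
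The function $u^k\Psi e_\tau\in\mathcal F$ has leading term $2^{-\ell-k}e^{i(\mu_1+k)\theta}e_\tau$. Hence these functions, for $k\le w$, form a basis of $\mathcal F_w$, and $F_{w,\tau}$ is a multiple of $\Psi\cdot(u^we_\tau+\text{lower terms})$. Since $\Omega T_{\nu_0}$ is a multiple of $\diag(\dim\sigma)$, the first assertion follows from \eqref{schur}.

The equation $\delta\Psi=\Psi Q$ can be written as $2\sin\theta\,\Psi'=\Psi(\ell u-S)$. Together with Proposition \ref{radial} and $\Delta\Psi=-\Psi(h(\mu_1)+C)$, it gives
$$\Delta(\Psi P)=(\Delta\Psi)P-2\sin\theta\,\Psi'\,\partial P+\Psi\big((1-u^2)\partial^2P-nu\,\partial P\big)=\Psi\big(D_{\nu_0}-h(\mu_1)\big)P .$$
Now we use \eqref{eig} and $h(\mu_1+w)-h(\mu_1)=w(w+2\nu_0)$.
\end{proof}

\subsection{From $S^n$ to $S^{n+2}$}
For a weight $\xi$ let $\xi^{(k)}=(\mu_1,\dots,\mu_1,\xi)$, with $k$ entries $\mu_1$ placed in front. Then $\mu^{(k)}$ is a highest weight of $\Spin(n+2k)$, and its $\Spin(n+2k-1)$-types are exactly the $\sigma^{(k)}$ with $\sigma\in\Sigma$. We index them by $\Sigma$ as well.

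Families of pairs that share the same function $\Psi$ were observed in examples in \cite{PR2}. The next lemma shows that every $K$-type of a sphere belongs to such a family.

\begin{lem}\label{walk}
When $(n,\mu)$ is replaced by $(n+2k,\mu^{(k)})$, the objects $\ell$, $Q$, $\omega$ and $\Psi$ do not change, $C$ changes by a scalar, and $\nu_0$ becomes $\nu_0+k$. Moreover
\begin{equation}\label{dims}
\frac{\dim\sigma^{(k)}}{\dim\mu^{(k)}}=\frac{\omega_\sigma\gamma_{\nu_0+k}(\sigma)}{t_{\nu_0+k}},
\end{equation}
where the right-hand side refers to $(n,\mu)$.
\end{lem}

\begin{proof}
For the first assertion it is enough to take $k=1$. The new shifted coordinates are $(m_1+1,m_1,m_2,\dots)$ and $(m_1+\frac12,s_1,\dots,s_r)$. Hence $q(y)$ gets multiplied by $(y-m_1-1)(y+m_1)$. The denominator of \eqref{Q} gets multiplied by $s_j^2-(m_1+\frac12)^2$, which is the same number when $y=\frac12\pm s_j$. Thus $Q$ does not change, and neither do $\omega$ and $\Psi$. The claims on $\ell$, $C$ and $\nu_0$ are clear.

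By Weyl's dimension formula, $\dim\sigma^{(k)}$ is $\dim\sigma\prod_{d=0}^{k-1}\prod_j\big((\nu_0+d)^2-s_j^2\big)$ times a factor independent of $\sigma$. So the two sides of \eqref{dims} are proportional, and both add up to $1$ over $\Sigma$.
\end{proof}

\begin{remark}\label{rational}
Put $\beta_\nu=\int_{-1}^1(1-u^2)^\alpha du$ and fix $\sigma\in\Sigma$. By \eqref{W}, the moments of $W_\nu/(\beta_\nu\gamma_\nu(\sigma))$ are rational functions of $\nu$. Hence the coefficients of $P_w^\nu$ are rational functions of $\nu$, with no poles for $\nu>\nu_0-1$. We shall use repeatedly that an identity between rational functions of $\nu$ holds for all $\nu$ as soon as it holds for infinitely many values.
\end{remark}

\begin{thm}\label{shift}
For all $\nu>\nu_0-1$ we have
$$D_\nu P_w^\nu=P_w^\nu\Lambda_w(\nu)\qquad\text{and}\qquad\partial P_w^\nu=w\,P_{w-1}^{\nu+1}.$$
\end{thm}

\begin{proof}
By Lemma \ref{walk}, $W_{\nu_0+k}$ is a multiple of the weight that appears in Proposition \ref{group} for $(n+2k,\mu^{(k)})$. That proposition gives the first identity for $\nu\in\nu_0+\NN_0$, and therefore for all $\nu$.

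For the second identity we may assume that $\nu$ is irrational. From \eqref{D} we get
$$\partial D_\nu=(D_{\nu+1}-2\nu-1)\,\partial,\qquad \Lambda_w(\nu)+2\nu+1=\Lambda_{w-1}(\nu+1).$$
Hence $R=\partial P_w^\nu-wP_{w-1}^{\nu+1}$ satisfies $D_{\nu+1}R=R\Lambda_{w-1}(\nu+1)$. Suppose that $R\ne0$. Its degree $d$ is less than $w-1$, and a nonzero $\sigma\tau$-entry of its leading coefficient gives
$$(w-1-d)(w+1+d+2\nu)=c(\sigma)-c(\tau).$$
This is impossible, because the right-hand side is rational.
\end{proof}

\subsection{The Rodrigues formula}

\begin{thm}\label{rod}
For $\nu>\nu_0-1$ and $w\in\NN_0$ we have
\begin{align}
\partial^wW_{\nu+w}&=(-1)^w(2\nu+w)_w\,W_\nu\,P_w^\nu\,T_\nu^{-1}T_{\nu+w},\label{rodrigues}\\
N_w(\nu)&=\frac{w!}{(2\nu+w)_w}\,N_0(\nu+w)\,T_{\nu+w}^{-1}T_\nu .\label{norm}
\end{align}
\end{thm}

\begin{proof}
The derivatives of $W_{\nu+w}$ of order less than $w$ vanish at $u=\pm1$. Integrating by parts and using Theorem \ref{shift}, we obtain
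$$\int_{-1}^1(P_k^\nu)^*\,\partial^wW_{\nu+w}\,du=(-1)^w\int_{-1}^1(\partial^wP_k^\nu)^*\,W_{\nu+w}\,du=\delta_{kw}(-1)^ww!\,N_0(\nu+w).$$
Put $R=(-1)^ww!\,N_w(\nu)^{-1}N_0(\nu+w)$. Then all the moments of $\partial^wW_{\nu+w}-W_\nu P_w^\nu R$ vanish. This function is $(1-u^2)^\alpha$ times a polynomial, so it is zero. We now compare the coefficients of $u^{\ell+w}$ in that polynomial. Since $2\alpha+\ell=2\nu-1$, we get $(-1)^w(2\nu+w)_wT_{\nu+w}=T_\nu R$. Both formulas follow.
\end{proof}

\section{From $P$ to $\Phi$}

\subsection{The irreducible spherical functions}
We come to the main theorem. Its ingredients are given in Definition \ref{defQ} and in \eqref{Ea}.

\begin{thm}\label{main}
Let $n\ge3$ and let $\pi$ be any irreducible representation of $\Spin(n)$. The irreducible spherical functions of $(\Spin(n+1),\Spin(n))$ of type $\pi$ are parameterized by $(w,\tau)\in\NN_0\times\Sigma$. They are given by
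$$\Phi_{w,\tau}(k_1\exp(\theta Y)k_2)=\pi(k_1)\Big(\sum_{\sigma\in\Sigma}F_{w,\tau}(\theta)_\sigma\,p_\sigma\Big)\pi(k_2),$$
where
\begin{equation}\label{formula}
\begin{split}
F_{w,\tau}(\theta)=\frac{t_{\nu_0}}{\omega_\tau\,t_{\nu_0+w}}\sum_{j=0}^\ell&\frac{(w+\frac n2)_j}{(\frac n2)_j}\;{}_2F_1\left(\begin{matrix}-w,\ w+n+\ell-1\\ \frac n2+j\end{matrix};\sin^2\tfrac\theta2\right)\\
&\times\sum_{\substack{0\le a,b\le\ell\\a+b=2j}}\varphi_b(\theta)\;T_{\nu_0}^{-1}E_aT_{\nu_0+w}E_b\,e_\tau .
\end{split}
\end{equation}
\end{thm}

\begin{proof}
We take $\nu=\nu_0$, so that $\alpha=\frac n2-1$. By Proposition \ref{group}, \eqref{rodrigues} and \eqref{W}, the vector
$$(1-u^2)^{-\alpha}\,T_{\nu_0}^{-1}\Psi^{-1}\,\partial^w\Big((1-u^2)^{\alpha+w}\sum_{a+b\text{ even}}\varphi_a\varphi_b\,E_aT_{\nu_0+w}E_b\Big)e_\tau$$
is a constant multiple of $F_{w,\tau}$. For $a+b=2j$ the product $\varphi_a\varphi_b$ is a multiple of $(1-u)^j(1+u)^{\ell-j}$. The Rodrigues formula for the Jacobi polynomials \cite[Section 9.8]{KLS} then gives
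$$\frac{\partial^w\big((1-u^2)^{\alpha+w}\varphi_a\varphi_b\big)}{(1-u^2)^\alpha}=(-2)^w\big(\tfrac n2+j\big)_w\,\varphi_a\varphi_b\;{}_2F_1\left(\begin{smallmatrix}-w,\ w+n+\ell-1\\ n/2+j\end{smallmatrix};\tfrac{1-u}2\right).$$
We have $\Psi^{-1}\varphi_aE_a=E_a$ and $(\frac n2+j)_w/(\frac n2)_w=(w+\frac n2)_j/(\frac n2)_j$. Hence the right-hand side of \eqref{formula} is a constant multiple of $F_{w,\tau}$.

To find the constant, we set $\theta=0$ and multiply both sides of \eqref{formula} by the row vector $\omega^tT_{\nu_0}$. The left-hand side gives $t_{\nu_0}$. On the right-hand side only the term $a=b=0$ remains, because $\omega^tE_a=\delta_{a0}\,\omega^t$ and $\varphi_b(0)=\delta_{b0}$. Since $\omega^tT_{\nu_0+w}E_0e_\tau=\omega_\tau t_{\nu_0+w}$, this term also equals $t_{\nu_0}$.
\end{proof}

\begin{remark}
For $n=3$ we have $Q_{\sigma,\sigma\pm1}=-\frac12(\mu_1\mp\sigma)$. Its eigenvectors are Krawtchouk polynomials, which were used to describe $\Psi$ in this case in \cite{PR2}. For $n=4$, the matrix $\frac12Q$ is the difference operator of the dual Hahn polynomials with parameters $\gamma=0$, $\delta=2|\mu_2|$, $N=\mu_1-|\mu_2|$; see \cite[Section 9.6]{KLS}.

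For $n\ge5$ the box $\Sigma$ can have several dimensions. For example, let $n=5$ and $\mu=(\frac32,\frac12)$, and order $\Sigma$ as $(\frac12,\frac12)$, $(\frac12,-\frac12)$, $(\frac32,\frac12)$, $(\frac32,-\frac12)$. Then
$$Q=\frac14\left(\begin{smallmatrix}6&-3&-3&0\\-3&6&0&-3\\-5&0&6&-1\\0&-5&-1&6\end{smallmatrix}\right),$$
with eigenvalues $0,1,2,3$.
\end{remark}

\subsection{The real hyperbolic space}
Let $G'=\Spin_0(n,1)\subset\Spin(n+1,\CC)$ be the noncompact dual of $G$. We write its Iwasawa decomposition as $g\in\kappa(g)\exp(-i\,x(g)Y)N$, where $\kappa(g)\in K$, $x(g)\in\RR$ and $N\subset\exp\mathfrak n^+$. The irreducible spherical functions of $(G',K)$ of type $\pi$ are the Eisenstein integrals
$$\Phi'_{w,\tau}(g)=\frac{\dim\mu}{\dim\tau}\int_Ke^{(\mu_1+w)\,x(gk)}\,\pi(\kappa(gk))\,p_\tau\,\pi(k^{-1})\,dk,\qquad w\in\CC,\ \tau\in\Sigma;$$
see \cite{Ca}. Observe that $T_{\nu_0+w}/t_{\nu_0+w}$ is a rational function of $w$. So the right-hand side of \eqref{formula} makes sense for all but finitely many $w\in\CC$.

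\begin{thm}\label{hyperbolic}
For $x\in\RR$ and $w\in\CC$, the operator $\Phi'_{w,\tau}(\exp(-ixY))$ acts on $V_\sigma$ by the $\sigma$-entry of the right-hand side of \eqref{formula} at $\theta=-ix$. The singularities in $w$ are removable.
\end{thm}

\begin{proof}
Let first $w\in\NN_0$, and extend $U$ holomorphically to $\Spin(n+1,\CC)$. By the proof of Lemma \ref{fourier} there is an $M$-map $\iota:V\to V_\lambda^{\lambda_1}$ with $p\,\iota=p_\tau$. The integral $\int_KU(k)\,\iota\,\pi(k^{-1})\,dk$ is a $K$-map from $V$ to $V_\lambda$. Composing with $p$ and taking traces, we see that it is $\dim\tau/\dim\mu$ times the inclusion. Since $p\,U(gk)\,\iota=e^{\lambda_1x(gk)}\pi(\kappa(gk))p_\tau$, we obtain $\Phi'_{w,\tau}(g)=p\,U(g)|_V$. Thus for $w\in\NN_0$ the statement follows from Theorem \ref{main} by analytic continuation in $\theta$.

For general $w$ both sides are real analytic in $x$. Their Taylor coefficients at $x=0$ are rational in $w$. For the integral they are even polynomials, because $x(k)=0$ for $k\in K$. These coefficients agree on $\NN_0$, hence everywhere. The singularities are removable because the integral is entire in $w$.
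\end{proof}

\section{Orthogonal Polynomials}\label{sec:OP}

Throughout this section $\nu>\nu_0-1$. We introduce the matrices
$$Z(z)=\diag\Big(\prod_{j=1}^r\big(z^2-s_j(\sigma)^2\big)\Big),\qquad L(z)_{\sigma\tau}=-\frac{S_{\sigma\tau}}{2z+1+2y_{\sigma\tau}},$$
where $L(z)_{\sigma\tau}=0$ unless $\sigma\sim\tau$. Thus $T_{\nu+1}=T_\nu Z(\nu)$. The constant term of the equation $D_\nu P_1^\nu=P_1^\nu\Lambda_1(\nu)$ shows that $P_1^\nu=u+L(\nu)$.

\subsection{The norms and the three-term recursion relation}
The next proposition and \eqref{norm} give all the norms $N_w(\nu)$, and show that they are diagonal. Its proof is a computation with Weyl's dimension formula and is given in the Appendix.

\begin{prop}\label{N0}
We have $N_0(\nu)=\eta(\nu)\,\Omega T_{\nu+1}^{-1}$, where
$$\eta(\nu)=\frac{t_\nu\int_{-1}^1(1-u^2)^\alpha\big(\frac{1+u}2\big)^\ell du}{\sum_\sigma\omega_\sigma/\gamma_{\nu+1}(\sigma)}.$$
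Moreover $N_0(\nu+1)=-2\nu(2\nu+1)\,q(\nu+\frac12)\,q(-\nu-\frac12)\,N_0(\nu)Z(\nu+1)^{-1}$.
\end{prop}

\begin{thm}\label{ttr}
We have $uP_w^\nu=P_{w+1}^\nu+P_w^\nu\mathcal B_w+P_{w-1}^\nu\mathcal C_w$ for $w\ge1$, where, with $x=\nu+w-\frac12$,
\begin{align*}
\mathcal B_w&=wL(\nu+w-1)-(w+1)L(\nu+w),\\
\mathcal C_w&=-w(2\nu+w-1)\,q(x)\,q(-x)\,Z(x-\tfrac12)^{-1}Z(x+\tfrac12)^{-1}.
\end{align*}
\end{thm}

\begin{proof}
Orthogonality gives a relation of this form with $\mathcal C_w=N_{w-1}(\nu)^{-1}N_w(\nu)$. This matrix is computed from \eqref{norm} and Proposition \ref{N0}. By Theorem \ref{shift} we have $\partial^{w-1}P_w^\nu=w!\,P_1^{\nu+w-1}$, and therefore
\begin{equation}\label{sub}
P_w^\nu=u^w+wL(\nu+w-1)u^{w-1}+\cdots .
\end{equation}
The coefficient of $u^w$ in the recursion relation now gives $\mathcal B_w$.
\end{proof}

\subsection{The Pearson equation and the differential operators}
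Cantero, Moral and Vel\'azquez \cite{CMV} showed that orthogonality of the derivatives corresponds to a Pearson equation. In our case its coefficients can be written down. Let
$$\Theta(z)=(1-u^2)Z(z)-\tfrac u2\,[Z(z),S]-\tfrac18\big[[Z(z),S],S\big].$$

\begin{thm}\label{pearson}
We have
$$W_{\nu+1}=W_\nu\,\Theta(\nu),\qquad\partial W_{\nu+1}=-(2\nu+1)\,W_\nu\,(u+L(\nu))Z(\nu).$$
\end{thm}

\begin{proof}
The second identity is \eqref{rodrigues} for $w=1$.

Let $k\ge3$. We differentiate the recursion relation for $P_k^\nu$, and use Theorem \ref{shift} and the recursion relation for $\nu+1$. This expresses $P_k^\nu$ as a right linear combination of $P_k^{\nu+1}$, $P_{k-1}^{\nu+1}$ and $P_{k-2}^{\nu+1}$. Hence $\int_{-1}^1(P_k^\nu)^*W_{\nu+1}du=0$. As in the proof of Theorem \ref{rod}, it follows that $W_\nu^{-1}W_{\nu+1}$ is a polynomial of degree at most two.

Let $Z=Z(\nu)$ and $Z_j=\sum_{b-a=2j}E_aZE_b$. Then
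$$Z=\sum_jZ_j,\qquad[Z,S]=-4\sum_jjZ_j,\qquad[[Z,S],S]=16\sum_jj^2Z_j,$$
and
$$W_\nu^{-1}W_{\nu+1}=(1-u^2)\Psi^{-1}Z\Psi=(1-u^2)\sum_j\Big(\frac{u-1}{u+1}\Big)^jZ_j .$$
Since $\big(\frac{u-1}{u+1}\big)^j=1-2ju^{-1}+2j^2u^{-2}+O(u^{-3})$, the polynomial part of this function at infinity is $\Theta(\nu)$.
\end{proof}

We now define the operators that generalize the pair $\widetilde D$, $\widetilde E$ of \cite{PTZ}:
\begin{align*}
\mathcal D_\nu(z)={}&\Theta(z)\,\partial^2-\Big((2\nu+1)uZ(z)+(2z+1)L(z)Z(z)+\tfrac{\nu-z}2[Z(z),S]\Big)\partial\\&+(z^2-\nu^2)Z(z),
\end{align*}
and, when $n$ is odd,
$$\mathcal E_\nu=\big(u\Pi+\tfrac12[\Pi,S]\big)\partial+\nu\Pi,\qquad\Pi=\diag\big(s_1(\sigma)\cdots s_r(\sigma)\big).$$
The operator $\mathcal D_\nu(z)$ is a polynomial in $z$, because $2z+1+2y_{\sigma\tau}=2(z\pm s_j(\tau))$ for $\tau=\sigma\pm\ve_j$.

\begin{thm}\label{ops}
For all $z\in\CC$ we have
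$$\mathcal D_\nu(z)P_w^\nu=\big(z^2-(\nu+w)^2\big)P_w^\nu Z(z),$$
and for $n$ odd also $\mathcal E_\nu P_w^\nu=(\nu+w)P_w^\nu\Pi$. These operators commute, and for real $z$ they are symmetric with respect to $W_\nu$. Their simultaneous polynomial eigenfunctions with values in $\CC^\Sigma$ are exactly the multiples of the columns $P_w^\nu e_\tau$.
\end{thm}

\begin{proof}
Let $z>\nu_0-1$ and $d\ge1$. By Theorem \ref{shift} and \eqref{rodrigues},
$$\partial\big(W_{z+1}\partial P_d^z\big)=-d(d+2z)\,W_zP_d^zZ(z).$$
By Theorem \ref{pearson} this means that
$$\Theta(z)\,\partial^2P_d^z-(2z+1)(u+L(z))Z(z)\,\partial P_d^z=-d(d+2z)P_d^zZ(z).$$
We take $d=w+k$ and differentiate $k$ times. Since $\partial^kP_d^z$ is a multiple of $P_w^{z+k}$, Leibniz's rule gives the first identity for $\nu=z+k$. By Remark \ref{rational} it holds for all $\nu$. Being polynomial in $z$, it then holds for all $z$.

Let $n$ be odd. The Pfaffian of $(X_{jk})$ is central in the enveloping algebra of $\mathfrak g$. Up to a nonzero constant, it acts on $V_\lambda$ by the product of the shifted coordinates of $\lambda$, that is, by $(\nu_0+w)\Pi_{\tau\tau}$. Each of its monomials is a product of commuting factors, and exactly one factor lies outside $\mathfrak k$. As in the proof of Proposition \ref{radial}, the Pfaffian therefore acts on $\mathcal F$ by a differential operator of order at most one.

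We apply this to $(n+2k,\mu^{(k)})$ and conjugate by $\Psi$. For $\nu=\nu_0+k$ we obtain an operator $A_1(u)\partial+A_0(u)$ that takes each $P_w^\nu$ to $(\nu+w)P_w^\nu\Pi$. The cases $w=0$ and $w=1$ give
$$A_0=\nu\Pi,\qquad A_1=u\Pi+(\nu+1)L(\nu)\Pi-\nu\Pi L(\nu).$$
For $n$ odd the diagonal of $S$ is zero. For $\tau=\sigma\pm\ve_j$ we have
$$(\nu+1)\Pi_{\tau\tau}-\nu\Pi_{\sigma\sigma}=\big(\nu+\tfrac12+y_{\sigma\tau}\big)(\Pi_{\tau\tau}-\Pi_{\sigma\sigma}).$$
Hence $A_1=u\Pi+\frac12[\Pi,S]$. The identity for $\mathcal E_\nu$ now extends to all $\nu$.

The columns $P_w^\nu e_\tau$ form an orthogonal basis of the vector valued polynomials, so the operators commute and are symmetric. Finally, the polynomial $(z^2-(\nu+w)^2)Z(z)_{\tau\tau}$ determines $\nu+w>|s_1(\tau)|>\dots>|s_r(\tau)|$. For $n$ odd, the eigenvalue of $\mathcal E_\nu$ determines the sign of $s_r(\tau)$. So the joint eigenspaces are one dimensional.
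\end{proof}

\subsection{Reducibility of the weight}
A weight $W$ is \emph{reducible} if $A^*W(u)A$ is block diagonal, with at least two blocks, for some constant invertible matrix $A$. In that case $R=A\diag(I,0)A^{-1}$ is not a scalar and satisfies $R^*W=WR$. We use this criterion as in \cite{KR}.

\begin{thm}
If $n$ is even, or if $n$ is odd and $\mu_r=0$, then $W_\nu$ is irreducible. Otherwise $W_\nu$ is the direct sum of two irreducible weights, carried by the eigenspaces of $J$.
\end{thm}

\begin{proof}
The symmetric involution $J$ commutes with $W_\nu$, and $J=I$ exactly in the first two cases. So it is enough to prove that any constant matrix $R$ with $R^*W_\nu=W_\nu R$ is a scalar on each eigenspace of $J$.

The polynomial $RP_w^\nu$ is orthogonal to all polynomials of lower degree, hence $RP_w^\nu=P_w^\nu R$. By \eqref{sub}, $R$ commutes with $L(\nu+w)$ for all $w$, and therefore with $S=-\lim_{w\to\infty}2wL(\nu+w)$. It then commutes with $Q$, and with $J$ by Theorem \ref{Psi}.

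Also $R$ commutes with every $\mathcal C_w$, and thus with $Z(z)Z(z+1)$ for all $z$. If $R_{\sigma\tau}\ne0$, the rational function $f=Z_{\sigma\sigma}/Z_{\tau\tau}$ satisfies $f(z)f(z+1)=1$. So $f$ is periodic, hence equal to $1$, and $\tau\in\{\sigma,\bar\sigma\}$.

It follows that on each eigenspace of $J$ the matrix $R$ is diagonal in the basis formed by the nonzero vectors $e_\sigma\pm e_{\bar\sigma}$ with $\sigma_r\ge0$. This basis is indexed by a box. By Corollary \ref{rev}, the entries of $Q$ between neighbouring points of the box are nonzero. As $R$ commutes with $Q$, it is a scalar on the eigenspace.
\end{proof}

\begin{remark}
We close with a comparison with the cases known before. For $n=3$ the parameters $(\ell,\nu)$ of \cite{KRR} are our $(\mu_1,\nu-\mu_1)$. Theorem \ref{ttr} gives
$$(\mathcal C_w)_{\sigma\sigma}=\frac{w(2\nu+w-1)(\nu+w-\mu_1-1)(\nu+w+\mu_1)}{4\big((\nu+w-1)^2-\sigma^2\big)\big((\nu+w)^2-\sigma^2\big)},$$
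which is the coefficient found in Section 3 of that paper. For $\mu=(1,0,\dots,0)$ and $n\ge4$ we get $Q=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and $2\Psi=\left(\begin{smallmatrix}u&1\\1&u\end{smallmatrix}\right)$, which is the function used in \cite{TZ}.
\end{remark}

\section{Appendix}

Here we prove Propositions \ref{B} and \ref{N0}. We put $f(z)=\prod_{k=1}^{\lfloor n/2\rfloor}(z^2-m_k^2)$.

\begin{proof}[Proof of Proposition \ref{B}]
Consider the selfadjoint operator
$$\mathcal X=\sum_{j<k\le n}X_{jk}\otimes\dot\pi(X_{jk})-\tfrac{n-2}2\qquad\text{on }\CC^n\otimes V .$$
It acts on the $K$-component of highest weight $\mu'$ by $\frac12(c_n(\mu)-c_n(\mu')+1)$. This number is $\mp m_k$ for $\mu'=\mu\pm\ve_k$, and $\frac12$ for $\mu'=\mu$.

Fix $\sigma\in\Sigma$ and restrict $\mathcal X$ to the space of $M$-highest weight vectors of weight $\sigma$. The restriction has one eigenvalue for each $\mu'$ that occurs in $\CC^n\otimes V$ and contains $\sigma$.

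The same space has an orthonormal basis formed by $\be_n\otimes v$, with $v\in V_\sigma$, and one vector in $\CC^{n-1}\otimes V_\tau$ for each $\tau\in\Sigma$ with $\sigma\sim\tau$. We have
$$\mathcal X(\be_n\otimes v)=-\tfrac{n-2}2\,\be_n\otimes v+\sum_{j<n}\be_j\otimes\dot\pi(X_j)v .$$
The compression of $\mathcal X$ to $\CC^{n-1}\otimes V$ involves only the $X_{jk}$ with $k<n$. By the same Casimir computation for $M$, it acts on the basis vector indexed by $\tau$ by $y_{\sigma\tau}$. Thus the matrix of $\mathcal X$ is diagonal outside its first row and column, and the off-diagonal entries of that row have squared moduli $B_{\sigma\tau}$. We divide its characteristic polynomial by $\prod_\tau(z-y_{\sigma\tau})$ and obtain
\begin{equation}\label{char}
z+\frac{n-2}2-\sum_{\tau:\,\sigma\sim\tau}\frac{B_{\sigma\tau}}{z-y_{\sigma\tau}}=\frac{f(z)}{\prod_j\big((z-\frac12)^2-s_j^2\big)}\times\begin{cases}z-\frac12&\text{$n$ odd,}\\1/z&\text{$n$ even.}\end{cases}
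\end{equation}

On the right we have written one factor for every candidate $\mu'$ and $\tau$, whether it occurs or not. This is legitimate because the factors of the absent candidates cancel. By the rules in Subsection \ref{reps}, the following is the complete list of absences.
$$\begin{array}{l|l|l|l}
\text{condition}&\text{absent }\mu'&\text{absent }\tau&\text{common factor}\\\hline
\sigma_j=\mu_j\ \ (j<r\text{ or $n$ even})&\mu-\ve_j&\sigma+\ve_j&z-m_j\\
\sigma_j=\mu_{j+1}\ \ (j<r)&\mu+\ve_{j+1}&\sigma-\ve_j&z+m_{j+1}\\
n\text{ odd},\ |\sigma_r|=\mu_r>0&\mu-\ve_r&\text{one of }\sigma\pm\ve_r&z-m_r\\
n\text{ odd},\ \mu_r=0&\mu-\ve_r,\ \mu&\text{both }\sigma\pm\ve_r&(z-\frac12)^2\\
n\text{ even},\ \sigma_r=|\mu_{r+1}|>0&\text{one of }\mu\pm\ve_{r+1}&\sigma-\ve_r&z+|m_{r+1}|\\
n\text{ even},\ \sigma_r=0&\text{both }\mu\pm\ve_{r+1}&\sigma-\ve_r,\ \sigma&z^2
\end{array}$$

Let $\tau=\sigma\pm\ve_j\in\Sigma$ and $y=y_{\sigma\tau}$. The residue of \eqref{char} at $z=y$ gives
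$$-B_{\sigma\tau}=\frac{(y+m_1)\,q(y)}{\prod_{k\ne j}(s_j^2-s_k^2)}=(y+m_1)\,Q_{\sigma\tau}.$$
The poles on the left of \eqref{char} are distinct, except when $n$ is odd and $\sigma_r=0$. In that case $\sigma\pm\ve_r$ share the pole $z=\frac12$, and the residue on the right is twice the displayed value. Conjugation by $\pi(k_0)$ shows that $B_{\sigma,\sigma+\ve_r}=B_{\sigma,\sigma-\ve_r}$, so the formula remains valid. This proves the proposition off the diagonal.

Finally, setting $z=-m_1$ in \eqref{char} we get $\sum_\tau2B_{\sigma\tau}/(m_1+y_{\sigma\tau})=\ell$. Since $S\one=\ell\,\one$, the diagonal entries agree as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{N0}]
Let $\nu=\nu_0+k$. We apply \eqref{schur} to $(n+2k,\mu^{(k)})$ with $w=0$, so that $\lambda=\tau^{(k+1)}$. By Theorem \ref{Psi} and \eqref{dims}, the matrix $N_0(\nu)$ is diagonal and
\begin{equation}\label{N0dim}
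N_0(\nu)_{\tau\tau}=\beta_\nu t_\nu\,\omega_\tau^2\,\frac{\dim\mu^{(k)}}{\dim\tau^{(k+1)}}=\beta_\nu\,\omega_\tau^3\,\gamma_\nu(\tau)\,\frac{(\dim\mu^{(k)})^2}{\dim\tau^{(k)}\dim\tau^{(k+1)}}.
\end{equation}
The first expression and \eqref{dims} show that $N_0(\nu)$ is a scalar multiple of $\Omega T_{\nu+1}^{-1}$. By Remark \ref{rational} this is true for all $\nu$. The scalar is found by computing $\one^tN_0(\nu)\one$ with the help of $\Psi\one=\varphi_0\one$.

Let $\epsilon=1$ for $n$ odd and $\epsilon=0$ for $n$ even. For $\nu=\nu_0+k$, Weyl's dimension formula gives
\begin{align*}
\frac{\dim\mu^{(k+1)}}{\dim\mu^{(k)}}&=\frac{2\,k!\,(2\nu_0+k+1)_k}{(n+2k)!}\,(\nu+\tfrac12)^\epsilon f(\nu+\tfrac12),\\
\frac{\dim\tau^{(k+1)}}{\dim\tau^{(k)}}&=\frac{2\,k!\,(2\nu_0+k)_k}{(n+2k-1)!}\,\nu^{1-\epsilon}Z(\nu)_{\tau\tau}.
\end{align*}
Moreover $\beta_{\nu+1}/\beta_\nu=(n+2k)/(n+2k+1)$ and $(k+1)(2\nu_0+k)=(\nu+\frac12)^2-m_1^2$. The second expression in \eqref{N0dim} therefore yields
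$$\frac{N_0(\nu+1)_{\tau\tau}}{N_0(\nu)_{\tau\tau}}=\frac{\nu\,(\nu+\frac12)^{2\epsilon-1}}{(\nu(\nu+1))^{1-\epsilon}}\cdot\frac{f(\nu+\frac12)^2}{(\nu+\frac12)^2-m_1^2}\cdot\frac1{Z(\nu+1)_{\tau\tau}}.$$
For both parities of $n$, the product of the first two factors is $-2\nu(2\nu+1)q(\nu+\frac12)q(-\nu-\frac12)$. By Remark \ref{rational} the identity holds for all $\nu$.
\end{proof}

\end{document}
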